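\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[margin=2cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\df}{\operatorname{def}}
\newcommand{\cp}{\operatorname{cap}}
\newcommand{\proof}{\noindent{\bf Proof}\quad}
\newcommand{\qed}{\hfill$\square$\par\medskip}

\title{\bf Total colourings of complete multipartite graphs\\ with parts of arbitrary sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a complete multipartite graph $K$ with maximum degree $\Delta$ has total chromatic
number $\Delta+2$ if $K=K_{r,r}$, or if $K$ has even order and $\sum_{x\in V(K)}(\Delta-\deg(x))$
is less than the number of parts of odd size. We also show that every other complete multipartite
graph has total chromatic number $\Delta+1$. This proves a 1996 conjecture of Hoffman and Rodger.
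\end{abstract}

\section{Introduction}

A total colouring of a graph $G$ is a colouring of its vertices and edges in which adjacent
vertices, adjacent edges, and incident vertices and edges always receive different colours. The
least number of colours in a total colouring is the total chromatic number $\chi''(G)$, and it is
at least $\Delta(G)+1$. The graph is of \emph{type $1$} if $\chi''(G)=\Delta(G)+1$ and of
\emph{type $2$} if $\chi''(G)=\Delta(G)+2$.

Throughout, $K$ is a complete multipartite graph of order $n$ with $p\geq2$ nonempty parts
$V_1,\ldots,V_p$ of sizes $r_1\leq\cdots\leq r_p$, and $r=r_1$. Thus $\Delta(K)=n-r$. We write
$o(K)$ for the number of parts of odd size, and the \emph{deficiency} of $K$ is
$$\df(K)=\sum_{x\in V(K)}(\Delta(K)-\deg(x))=\sum_{j=1}^p r_j(r_j-r).$$
In 1996, Hoffman and Rodger \cite{HofRod96} conjectured that $K$ is of type 2 precisely when
$K=K_{r,r}$, or $n$ is even and $\df(K)<o(K)$. We confirm their conjecture.

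\begin{theorem}\label{main}
A complete multipartite graph $K$ is of type $2$ if $K=K_{r,r}$, or if $K$ has even order and
$\df(K)<o(K)$. In all other cases $K$ is of type $1$.
\end{theorem}

Let us call $K$ \emph{admissible} if $n$ is even, $K\neq K_{r,r}$ and $\df(K)\geq o(K)$. The last
of these conditions is the conformability condition of Chetwynd and Hilton \cite{CheHil},
specialised to complete multipartite graphs of even order. What remains of the conjecture, given
the results recalled below, is the assertion that \emph{every admissible graph is of type $1$}.

The total chromatic numbers of complete graphs and complete bipartite graphs were found by Behzad,
Chartrand and Cooper \cite{BehChaCoo} in 1967, and Bermond \cite{Ber} dealt with parts of equal
size in 1974. Yap \cite{Yap} proved that every complete multipartite graph is of type 1 or type 2.
Those of odd order are all of type 1 \cite{CheYap,HofRod96}, and a theorem of Hilton \cite{Hil90}
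covers those of even order with $r=1$.

Further work on even order has treated graphs with few parts, or with few parts of the smallest
size. The conjecture is known for $p=3$ \cite{CheYap}, $p=4$ \cite{DonYap} and $p=5$
\cite{DalRod}, and it is known when $r_1<r_2$ \cite{CheYap} and when $r_2<r_3$ \cite{DalPanRod}.
Other sufficient conditions appear in \cite{DalPanRod,DalRod,HofRod96}. As far as we know, the
general case has remained open, the difficulty lying with graphs that are nearly regular. The
corresponding problem for edge colourings was solved in \cite{HofRod92}.

Apart from Vizing's theorem, the only earlier results that we assume are the following.

\begin{lemma}\label{known}
\mbox{}
\begin{itemize}
\item[(1)] {\rm(\cite{Yap})} $\chi''(K)\leq\Delta(K)+2$.
\item[(2)] {\rm(\cite{CheYap,HofRod96})} If $n$ is odd, then $K$ is of type $1$.
\item[(3)] {\rm(\cite{BehChaCoo,Ber})} If every part has size $r$, then $K$ is of type $2$ if and
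only if either $p=2$, or $p$ is even and $r$ is odd.
\item[(4)] {\rm(\cite{Hil90})} Let $J$ be a subgraph of $K_{2m}$ with $e$ edges whose largest
matching has $\nu$ edges. Then $K_{2m}-E(J)$ has a total colouring with $2m$ colours if and only
if $e+\nu\geq m$.
\end{itemize}
\end{lemma}

Our approach shares two features with the solution of Alspach's cycle decomposition problem by Bryant,
Horsley and Pettersson \cite{BryHorPet}. That solution passes to a restricted family of
``ancestor'' instances, a notion that we borrow, and it repairs partial solutions by exchanging the roles of two
interchangeable vertices along a chain of the subgraphs already chosen. This edge swapping
technique was developed in \cite{BryHorLong,BryHorAsym,BryHorMae}. Here any two vertices in the
same part are interchangeable, and we apply a similar technique to colour classes in place of cycles. It
allows us to start from colour classes which share edges, provided only that they use few enough
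edges between each pair of parts. In the form that we need (Lemma \ref{switch}), the technique is
equivalent to de Werra's theorem on balanced edge colourings \cite{Wer}. That theorem also
underlies Hilton's method of amalgamations \cite{Hil84}, which was applied to the present problem
in \cite{DalPanRod,DalRod}.

\vspace{0.4cm}

\noindent{\bf Definition}\quad An admissible graph $K$ is an \emph{ancestor} if it satisfies
\begin{itemize}
\item[(1)] if $r$ is even, then $r_p<2r$; and
\item[(2)] if $r$ is odd, $r\geq3$ and $p\geq4$, then $r_p\leq r(p-2)$.
\end{itemize}

\begin{lemma}\label{reduction}
Every admissible graph is a spanning subgraph of an ancestor with the same maximum degree.
\end{lemma}

\proof Suppose that $K$ is admissible but is not an ancestor, so that $r_p\geq2r$. Form $K'$ by
dividing $V_p$ into two parts of sizes $r$ and $r_p-r$. Then $K'$ has at least three parts, $K$ is
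a spanning subgraph of $K'$, and $\Delta(K')=n-r$.

We claim that $\df(K')\geq o(K')$. If $r$ is even, this holds because each part of odd size
contributes at least $1$ to the deficiency. If $r$ is odd, then $r\geq3$, $p\geq4$ and
$r_p>r(p-2)\geq 2r$, so
$$\df(K')\geq(r_p-r)(r_p-2r)\geq r(p-3)+1\geq p\geq o(K')-1.$$
Now $\df(K')$ is even because $r$ is odd, and $o(K')$ is even because $n$ is even, and the claim
follows. So $K'$ is admissible. Since the number of parts cannot exceed $n$, repeating the
operation eventually produces an ancestor. \qed

We divide the ancestors according to the size of a smallest part, and prove the next two lemmas.

\begin{lemma}\label{smallparts}
Every ancestor with $r\leq2$ is of type $1$.
\end{lemma}

\proof See Section \ref{smallsection}. \qed

\begin{lemma}\label{largeparts}
Every ancestor with $r\geq3$ is of type $1$.
\end{lemma}

\proof See Section \ref{largesection}. \qed

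\noindent{\bf Proof of Theorem \ref{main}}\quad By Lemma \ref{known} (2) and (3), we may suppose
that $n$ is even and $K\neq K_{r,r}$. If $\df(K)\geq o(K)$, then $K$ is admissible, and it is of
type 1 by Lemmas \ref{reduction}, \ref{smallparts} and \ref{largeparts}.

Conversely, consider a total colouring of $K$ with $\Delta(K)+1$ colours. For each vertex $x$,
exactly $\Delta(K)-\deg(x)$ colours appear neither on $x$ nor on an edge at $x$. Each part of odd
size has a colour which appears on an odd number of its vertices, and this colour appears on no
vertex of another part. As $n$ is even, each of these $o(K)$ colours is absent from some vertex
and all its edges. Hence $\df(K)\geq o(K)$. It follows from Lemma \ref{known} (1) that $K$ is of
type 2 when $\df(K)<o(K)$. \qed

\section{Notation}

An integer-valued function is \emph{almost constant} if any two of its values differ by at most
$1$. If an almost constant function on an $m$-set has sum at most $am$, where $a$ is an integer,
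then each of its values is at most $a$. If the sum is exactly $am$, then each value equals $a$.

For a set $U$ of vertices of a graph $G$, we write $G-U$ for the graph obtained by deleting these
vertices. A matching $M$ \emph{covers} the vertices in $V(M)$, and if $xy\in M$ then $y$ is the
\emph{partner} of $x$ in $M$. In a proper edge colouring, a colour is \emph{missing} at a vertex
if it appears on no edge at that vertex.

Let $h\in\{1,\ldots,p\}$. An \emph{$h$-frame} of $K$ is a family $(M_i)_{i\neq h}$ of $p-1$
matchings such that $M_i$ is a matching in $K-V_i$. These matchings need not be edge-disjoint. We
call $V_h$ the \emph{hub}. For distinct $j,l\in\{1,\ldots,p\}$, the \emph{load} $\ell(j,l)$ is
the sum over $i$ of the number of edges of $M_i$ between $V_j$ and $V_l$. The \emph{capacity}
$\cp(j,l)=\cp(l,j)$ is defined by
$$\cp(j,l)=r_jr_l\quad\mbox{if $h\notin\{j,l\}$},\qquad\mbox{and}\qquad \cp(j,h)=r_j(r_h-1).$$
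For $j\in\{1,\ldots,p\}$, the \emph{waste} in $V_j$ is
$$t_j=\sum_{i\notin\{h,j\}}|V_j\setminus V(M_i)|.$$
The frame is \emph{good} if
\begin{itemize}
\item[(F1)] $\ell(j,l)\leq\cp(j,l)$ for all distinct $j$ and $l$;
\item[(F2)] $t_j\leq r_j(r_j-r)$ for all $j$; and
\item[(F3)] $t_j\equiv r_j(r_j-r)\pmod 2$ for all $j\neq h$.
\end{itemize}

\section{The case of a part of size at most two}\label{smallsection}

In this section we prove Lemma \ref{smallparts}. The case $r=1$ is a consequence of Hilton's
theorem. When $r=2$ we have $n-1$ colours available, and we obtain the total colouring from the
classical $1$-factorisation of $K_n$ by placing the parts along a tree whose edges all have
different colours.

\vspace{0.4cm}

\noindent{\bf Proof of Lemma \ref{smallparts}}\quad Let $K$ be an ancestor and let $n=2m$.

\noindent{\bf Case 1}\quad Suppose that $r=1$. The complement of $K$ has
$e=\sum_j\binom{r_j}{2}=\frac12\df(K)$ edges, and its largest matching has
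$\nu=\frac12(n-o(K))$ edges. Since $\df(K)\geq o(K)$, we have $e+\nu\geq m$. By Lemma \ref{known}
(4), $K$ has a total colouring with $n=\Delta(K)+1$ colours.

\noindent{\bf Case 2}\quad Suppose that $r=2$. Then $K$ has $a\geq1$ parts of size $2$, an even
number $b$ of parts of size $3$, and no other parts, so $m=a+\frac{3b}2$. If $b=0$, then $p\geq3$
and Lemma \ref{known} (3) applies. So assume that $b\geq2$.

Take the complete graph on $\Z_{2m-1}\cup\{\infty\}$. For distinct $x,y\in\Z_{2m-1}$, give the
edge $xy$ the colour $x+y$ and the edge $\infty x$ the colour $2x$. This is a proper edge
colouring with $n-1=\Delta(K)+1$ colours. Let $T$ be the spanning tree formed by the edge
$\infty0$ and the two paths
$$0,1,\ldots,m-1\qquad\mbox{and}\qquad 0,-1,\ldots,-(m-1).$$
The edges of these paths are the pairs $\{x,x+1\}$ with $x\neq m-1$. Their colours $2x+1$ are
distinct and nonzero, while $\infty0$ has colour $0$. Thus no two edges of $T$ have the same
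colour.

We now divide the vertices into $a$ sets of size $2$ and $b$ sets of size $3$, each inducing a
path in $T$. Let $N=\{-1,\ldots,-(m-1)\}$.
\begin{itemize}
\item If $a$ is odd, take the set $\{\infty,0\}$, and cut each of $\{1,\ldots,m-1\}$ and $N$ into
$\frac{a-1}2$ intervals of size $2$ and $\frac b2$ intervals of size $3$.
\item If $a$ is even, take the set $\{\infty,0,1\}$, cut $\{2,\ldots,m-1\}$ into $\frac{a-2}2$
intervals of size $2$ and $\frac b2$ intervals of size $3$, and cut $N$ into $\frac{a+2}2$
intervals of size $2$ and $\frac b2-1$ intervals of size $3$.
\end{itemize}
Identify these sets with the parts of $K$, and let the edges of $K$ keep their colours. Give each
vertex $x$ the colour of an edge of $T$ which joins $x$ to another vertex in its own part. That
edge is not in $K$, so its colour appears on no edge of $K$ at $x$. Vertices in different parts
take their colours from different edges of $T$, and so they receive different colours. Hence $K$
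is of type 1. \qed

\section{The case of no part of size less than three}\label{largesection}

This section contains the proof of Lemma \ref{largeparts}, which we first outline. Each part $V_i$
other than the hub receives its own colour $i$, and this colour is also used on a matching $M_i$.
Reserving colour classes in this way and then edge colouring the rest of the graph is a standard
plan for total colourings (see \cite{CheYap,HofRod96}). Two features make the plan succeed for all
ancestors. The matchings need only satisfy the numerical conditions (F1)--(F3), and no colour is
reserved for the hub, whose vertices are coloured last. The precise statement is as follows.

\begin{lemma}\label{completion}
If $n$ is even and $K$ has a good $h$-frame for some $h$ with $r_h\geq2$, then $K$ is of type $1$.
\end{lemma}

\proof See Section \ref{completionsection}. \qed

It therefore suffices to construct good frames. We do this separately for $p\leq3$ and $p\geq4$.

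\subsection{At most three parts}

The graphs in this subsection are already known to be of type 1, but their frames are easy to
write down.

\begin{lemma}\label{fewparts}
If $K$ is admissible, $r\geq3$ and $p\leq3$, then $K$ has a good $p$-frame.
\end{lemma}

\proof Let $z=r_p$. If $p=2$, then $z>r$ and we take $M_1=\emptyset$. The only load is zero,
$t_1=0$, and $t_2=z\leq z(z-r)$.

If $p=3$, let $\varepsilon\in\{0,1\}$ be congruent to $r_2(r_2-r)$ modulo $2$, and note that
$\varepsilon\leq r_2-r$. Let $M_2$ match $V_1$ into $V_3$, and let $M_1$ match $r_2-\varepsilon$
vertices of $V_2$ into $V_3$. Then $\ell(1,2)=0$ and $\ell(j,3)\leq r_j$ for $j=1,2$, so (F1)
holds. Also $t_1=0$, $t_2=\varepsilon$ and
$$t_3=(z-r)+(z-r_2+\varepsilon)\leq2(z-r)\leq z(z-r),$$
so (F2) and (F3) hold. \qed

\subsection{At least four parts}

In Lemma \ref{waste} we choose the vertices that the matchings will cover, which settles (F2) and
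(F3). In Lemma \ref{loads} we obtain (F1) without changing these vertices. Call an $h$-frame
\emph{full} if each $M_i$ covers all but at most one of the vertices of $K-V_i$.

\begin{lemma}\label{waste}
If $K$ is an ancestor with $r\geq3$ and $p\geq4$, then for some $h$ with $r_h\geq4$ there is a
full $h$-frame of $K$ which satisfies {\rm(F2)} and {\rm(F3)}.
\end{lemma}

\proof We first choose $h$, together with a map $\varphi$ from
$O=\{i\neq h:\mbox{$r_i$ is odd}\}$ to $\{1,\ldots,p\}$, such that $\varphi$ has no fixed point and
the numbers $t_j=|\varphi^{-1}(j)|$ satisfy (F2) and (F3). Note that $o(K)$ is even.

\noindent{\bf Case 1}\quad Suppose that $r$ is even. Let $h=1$, so that $r_h\geq4$. As
$|O|=o(K)$ is even, we can take $\varphi$ to be a permutation of $O$ with no fixed point. Then
$t_j=1$ when $r_j$ is odd and $t_j=0$ otherwise. Since $r_j(r_j-r)$ has the same parity as $r_j$,
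both (F2) and (F3) hold.

\noindent{\bf Case 2}\quad Suppose that $r$ is odd. Then each number $r_j(r_j-r)$ is even, and
$\df(K)\geq o(K)\geq2$. Let $h=p$ and $z=r_p$. Since $\df(K)>0$, we have $z\geq r+1\geq4$. Let
$\varepsilon\in\{0,1\}$ be congruent to $z$ modulo $2$, so that $|O|=o(K)-\varepsilon$, and put
$$t_p=\min(o(K),z(z-r))-\varepsilon.$$
Then $1\leq t_p\leq z(z-r)$. The number $|O|-t_p=\max(0,o(K)-z(z-r))$ is even, and it is at most
$$\df(K)-z(z-r)=\sum_{j<p}r_j(r_j-r).$$
So there are even integers $t_1,\ldots,t_{p-1}$ with sum $|O|-t_p$ such that
$0\leq t_j\leq r_j(r_j-r)$ for each $j$.

Among the maps $\varphi$ with $|\varphi^{-1}(j)|=t_j$ for all $j$, take one with as few fixed
points as possible. If $\varphi(j)=j$, then we could choose $l\in O$ with $\varphi(l)=p$ and
interchange the values at $j$ and $l$, which would remove a fixed point and create none. Hence
$\varphi$ has no fixed point.

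\vspace{0.2cm}

We now construct the matchings. For $i\neq h$, let $G_i=K-V_i$ if $r_i$ is even, and let $G_i$ be
obtained from $K-V_i$ by deleting one vertex of $V_{\varphi(i)}$ if $r_i$ is odd. Then $G_i$ has
even order, say $2m$. Since $K$ is an ancestor and $p\geq4$, we have $r_p\leq r(p-2)$ for both
parities of $r$. Consequently $2r_l\leq n-r_i\leq2m+1$ for every $l\neq i$, and so no part of
$G_i$ has more than $m$ vertices. List the vertices of $G_i$ part by part as $x_1,\ldots,x_{2m}$,
and let $M_i=\{x_ax_{a+m}:1\leq a\leq m\}$. This is a perfect matching in $G_i$. The resulting
$h$-frame is full, and its waste in $V_j$ is $|\varphi^{-1}(j)|$ for each $j$. \qed

\begin{lemma}\label{loads}
Suppose that $r\geq3$ and $r_h\geq4$. For every full $h$-frame $(M'_i)_{i\neq h}$ of $K$, there is
an $h$-frame $(M_i)_{i\neq h}$ which satisfies {\rm(F1)} and has $V(M_i)=V(M'_i)$ for each
$i\neq h$.
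\end{lemma}

\proof Let $z=r_h$. Among the $h$-frames with $V(M_i)=V(M'_i)$ for each $i\neq h$, choose one
which minimises the total excess
$$\sum_{j<l}\max(0,\ell(j,l)-\cp(j,l)).$$
Suppose for a contradiction that $\ell(j,l)>\cp(j,l)$ for some distinct $j$ and $l$.

For $a\in\{j,l\}$, let $F_a$ be the union of the parts $V_b$ with $b\neq a$ and
$\ell(a,b)\geq\cp(a,b)$. Thus $V_l\subseteq F_j$ and $V_j\subseteq F_l$. The loads between $V_a$
and the parts in $F_a$ have a strictly greater sum than the corresponding capacities. If $a\neq h$,
then at most $p-2$ of the matchings meet $V_a$. It follows that $r_a(|F_a|-1)<(p-2)r_a$, and hence
$|F_a|\leq p-2$. If $a=h$, then $(z-1)|F_a|\leq(p-1)z-1$, and hence
$$|F_a|\leq p-1+\frac{p-2}{z-1}\leq p-1+\frac{p-2}{3}.$$
At most one of $j$ and $l$ is equal to $h$, so
\begin{equation}\label{Fbound}
|F_j|+|F_l|\leq\frac{7p-11}{3}.
\end{equation}

Let $M_i$ be a matching of the frame with the greatest number, $\mu$ say, of edges between $V_j$
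and $V_l$. At most $p-2$ of the matchings contain such an edge, and every capacity is at least $9$.
Therefore $i\notin\{j,l\}$ and
\begin{equation}\label{mubound}
(p-2)\mu\geq\ell(j,l)\geq10.
\end{equation}

Consider the ordered pairs $(x,y)$ with $xy\in M_i$. As the frame is full, the number of these is
$$|V(M_i)|\geq n-r_i-1\geq r_j+r_l+3(p-3)-1.$$
Call such a pair \emph{blocked} if $x\in V_j\cup F_j$ or $y\in V_l\cup F_l$. At most $r_j+|F_j|$
pairs satisfy the first condition, and at most $r_l+|F_l|$ satisfy the second. The $2\mu$ pairs
which come from edges between $V_j$ and $V_l$ satisfy both. By (\ref{Fbound}), the number of pairs
which are not blocked is therefore at least
$$3p-10+2\mu-\frac{7p-11}{3}=\frac{2(p-2)+6\mu-15}{3}.$$
This is positive, because (\ref{mubound}) and the inequality of arithmetic and geometric means
give $2(p-2)+6\mu\geq2\sqrt{120}>15$.

Let $(x,y)$ be a pair which is not blocked, say with $x\in V_{j'}$ and $y\in V_{l'}$, and let
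$vw\in M_i$ with $v\in V_j$ and $w\in V_l$. Then $j',l'\notin\{j,l\}$, and we have
$\ell(j,j')<\cp(j,j')$ and $\ell(l,l')<\cp(l,l')$. Replace the edges $vw$ and $xy$ of $M_i$ by
$vx$ and $wy$. The result is a matching in $K-V_i$ covering the same vertices. The only loads that
increase are those of the two distinct pairs $\{j,j'\}$ and $\{l,l'\}$. Each increases by $1$, so
neither exceeds its capacity. Since $\ell(j,l)$ decreases, so does the total excess, and we have a
contradiction. \qed

\subsection{Proof of Lemma \ref{largeparts}}

Let $K$ be an ancestor with $r\geq3$. If $p\leq3$, then $K$ has a good frame by Lemma
\ref{fewparts}. If $p\geq4$, apply Lemma \ref{loads} to the frame given by Lemma \ref{waste}. The
waste in each part depends only on the sets $V(M_i)$, so (F2) and (F3) are preserved and the new
frame is good. In both cases $K$ is of type 1 by Lemma \ref{completion}. \qed

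\section{Total colourings from frames}\label{completionsection}

It remains to prove Lemma \ref{completion}. Subsection \ref{switchsection} presents the switching
lemma and two standard facts, and the proof itself is in Subsection \ref{completionproof}.

\subsection{Preliminaries}\label{switchsection}

The next lemma is the analogue for matchings of the $(\alpha,\beta)$-switch used in
\cite{BryHorPet}. In our applications $X$ is a part of $K$, and the label $f_c(x)$ records what
the colour $c$ does at the vertex $x$.

\begin{lemma}\label{switch}
Let $X$, $C$ and $L$ be finite sets, and let $f_c:X\to L$ be a function for each $c\in C$. Then
there are permutations $\pi_c$ of $X$ such that, for every label $\tau\in L$, the function
$$n_\tau(x)=|\{c\in C:f_c(\pi_c(x))=\tau\}|$$
is almost constant on $X$.
\end{lemma}

\proof Choose the permutations so that $\Phi=\sum_{\tau}\sum_x n_\tau(x)^2$ is as small as
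possible, and write $g_c=f_c\circ\pi_c$. Suppose that $n_\tau(\alpha)\geq n_\tau(\beta)+2$ for
some label $\tau$ and some $\alpha,\beta\in X$.

Form a directed multigraph on $L$ with one arc from $g_c(\alpha)$ to $g_c(\beta)$ for each
$c\in C$. A label $\sigma$ has outdegree $n_\sigma(\alpha)$ and indegree $n_\sigma(\beta)$. No arc
leaves the set of labels which can be reached from $\tau$, so the indegrees on this set have a sum
at least that of the outdegrees. Hence there is a directed path from $\tau$ to a label $\sigma$
with $n_\sigma(\beta)\geq n_\sigma(\alpha)+1$.

For each $c$ whose arc lies on this path, interchange $\pi_c(\alpha)$ and $\pi_c(\beta)$. This
reverses the path. It decreases $n_\tau(\alpha)$ and $n_\sigma(\beta)$ by $1$, increases
$n_\tau(\beta)$ and $n_\sigma(\alpha)$ by $1$, and changes no other count. Thus $\Phi$ decreases by
$$2(n_\tau(\alpha)-n_\tau(\beta)-1)+2(n_\sigma(\beta)-n_\sigma(\alpha)-1)\geq2,$$
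which is a contradiction. \qed

\begin{lemma}\label{graphic}
Let $X$ be a finite set and let $\omega:X\to\{0,\ldots,|X|-1\}$ be an almost constant function
with even sum. Then there is a simple graph on $X$ in which each vertex $x$ has degree $\omega(x)$.
\end{lemma}

\proof Among the simple graphs on $X$ with $\frac12\sum_x\omega(x)$ edges, take one in which the
sum of the squares of the degrees is least. If $\deg(x)\geq\deg(y)+2$, then $x$ has a neighbour
$w\neq y$ which is not adjacent to $y$, and replacing $xw$ by $yw$ reduces the sum. So the degrees
are almost constant. They have the same sum as $\omega$, and hence agree with $\omega$ after the
vertices are relabelled. \qed

\begin{lemma}\label{vizing}
A simple graph with maximum degree at most $k-1$ has a proper edge colouring with $k$ colours in
which the sizes of any two colour classes differ by at most $1$.
\end{lemma}

\proof A proper edge colouring with $k$ colours exists by Vizing's theorem \cite{Viz}. If one
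class has at least two more edges than another, then some component of their union is a path with
one more edge from the larger class than from the smaller. Interchanging the two colours on this
path reduces the sum of the squares of the class sizes. So a colouring which minimises this sum is
as required. \qed

\subsection{Proof of Lemma \ref{completion}}\label{completionproof}

Let $(M_i)_{i\neq h}$ be a good $h$-frame of $K$. Write $Z=V_h$, $z=r_h$ and
$W=V(K)\setminus Z$. We use the $p-1$ indices $i\neq h$ as \emph{reserved} colours, together with
$$k=n-r-p+2$$
\emph{free} colours, which makes $\Delta(K)+1$ colours in all. For $j\neq h$ and $x\in V_j$, let
$s(x)$ be the number of matchings of the frame in which $x$ has a partner in $Z$, and let $u(x)$
be the number of indices $i\notin\{h,j\}$ such that $M_i$ does not cover $x$.

The proof has three steps. We separate the matchings, then colour $K-Z$, and then attach the hub.
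Attaching a final part by means of a balanced edge colouring of the rest of the graph is a
familiar device (compare \cite{Hil84,HofRod92}).

\vspace{0.3cm}

\noindent{\bf Step 1}\quad We modify the frame, keeping all loads and wastes unchanged, so that
\begin{itemize}
\item[(a)] no edge of $K-Z$ belongs to two of the matchings;
\item[(b)] $s(x)\leq z-1$ for each $x\in W$; and
\item[(c)] $u$ is almost constant on $V_j$ for each $j\neq h$.
\end{itemize}

We process the parts other than $Z$ one at a time. At each stage (b) and (c) will hold on the
processed parts, and (a) will hold for the edges between processed parts. In addition, we maintain
the following property.
\begin{itemize}
\item[(d)] If $y$ is in a processed part and $V_l\neq Z$ is an unprocessed part, then $y$ has a
partner in $V_l$ in at most $r_l$ of the matchings.
\end{itemize}

Let $V_j$ be the next part to be processed. For $i\notin\{h,j\}$ and $x\in V_j$, define the label
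$f_i(x)$ as follows. If $M_i$ does not cover $x$, the label is a symbol $\circ$. If the partner of
$x$ in $M_i$ lies in a processed part, the label is that partner. Otherwise, the label is the part
containing the partner.

Apply Lemma \ref{switch} with $X=V_j$. Replace each $M_i$ with $i\notin\{h,j\}$ by its image under
$\pi_i^{-1}$, where vertices outside $V_j$ are fixed. The new matching has label function
$f_i\circ\pi_i$. We again have an $h$-frame, with the same loads and wastes. In each matching,
every covered vertex outside $V_j$ has its partner in the same part as before, and the edges not
meeting $V_j$ are unaltered. So the properties already established are preserved.

The occurrences of each label are now spread over the $r_j$ vertices of $V_j$ as evenly as
possible.
\begin{itemize}
\item A vertex $y$ in a processed part occurs as a label at most $r_j$ times in total, by (d). So
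it occurs at most once at each vertex of $V_j$, which extends (a).
\item The label $Z$ occurs $\ell(j,h)\leq r_j(z-1)$ times, which gives (b) on $V_j$.
\item The label $\circ$ occurs $u(x)$ times at $x$, which gives (c) on $V_j$.
\item An unprocessed part $V_l\neq Z$ occurs as a label $\ell(j,l)\leq r_jr_l$ times, which gives
(d) for the vertices of $V_j$.
\end{itemize}
Once every part other than $Z$ has been processed, (a), (b) and (c) hold.

\vspace{0.3cm}

\noindent{\bf Step 2}\quad We use the free colours on the edges of $K-Z$ which lie in none of the
matchings.

For $j\neq h$ and $x\in V_j$, put $\omega(x)=r_j-r-u(x)$. The values of $u$ on $V_j$ have sum
$t_j$. So (c) and (F2) show that $\omega$ is almost constant on $V_j$ with values in
$\{0,\ldots,r_j-1\}$, and (F3) shows that it has even sum on $V_j$. By Lemma \ref{graphic}, there
is a simple graph $D_j$ on $V_j$ with degrees given by $\omega$.

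Let $H$ be obtained from $K-Z$ by deleting the edges which belong to the matchings and adding the
edges of $D_j$ for each $j\neq h$. Since the parts are independent sets in $K$, the graph $H$ is
simple. By (a), exactly $p-2-u(x)-s(x)$ edges were deleted at a vertex $x\in V_j$, and so
\begin{equation}\label{degree}
\deg_H(x)=(n-z-r_j)-(p-2-u(x)-s(x))+\omega(x)=k-(z-s(x)).
\end{equation}
By (b), $H$ has maximum degree at most $k-1$. Colour its edges with the $k$ free colours as in
Lemma \ref{vizing}.

For a free colour $\gamma$, let $m_\gamma$ be the number of vertices of $W$ at which $\gamma$ is
missing. Any two of these numbers differ by at most $2$. Since $n$ is even, each of them is
congruent to $|W|=n-z$, and hence to $z$, modulo $2$. By (\ref{degree}), exactly $z-s(x)$ free
colours are missing at $x$. Also $\sum_{x\in W}s(x)=(p-1)z-t_h$. Therefore
$$\sum_\gamma m_\gamma=z(n-z)-(p-1)z+t_h=kz-z-\bigl(z(z-r)-t_h\bigr)\leq kz-z,$$
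where the inequality is (F2) for the hub. If some $m_\gamma$ were greater than $z$, then it would
be at least $z+2$, and all $k$ of the numbers would be at least $z$. This is impossible, so
\begin{equation}\label{room}
m_\gamma\leq z\mbox{ for each free colour $\gamma$},\qquad\mbox{and}\qquad
\sum_\gamma(z-m_\gamma)\geq z.
\end{equation}

\vspace{0.3cm}

\noindent{\bf Step 3}\quad We colour the vertices of $Z$ and the edges between $Z$ and $W$.

For each colour $c$ we define a function $f_c:Z\to W\cup\{*,\circ\}$, where $*$ and $\circ$ are
two symbols. For a reserved colour $i$, let $f_i(v)$ be the partner of $v$ in $M_i$, or $\circ$ if
$M_i$ does not cover $v$. For a free colour $\gamma$, let $f_\gamma$ map some $m_\gamma$ vertices
of $Z$ bijectively onto the vertices of $W$ at which $\gamma$ is missing, and let it take the
value $*$ or $\circ$ at each of the other $z-m_\gamma$ vertices. By (\ref{room}), these functions
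exist and can be chosen so that $*$ is taken exactly $z$ times in total.

Each $x\in W$ is taken $s(x)$ times by the functions for reserved colours and $z-s(x)$ times by
those for free colours. Thus every label in $W\cup\{*\}$ is taken exactly $z$ times. Apply Lemma
\ref{switch} with $X=Z$, and let $g_c=f_c\circ\pi_c$. Then, for each $v\in Z$ and each
$\tau\in W\cup\{*\}$, there is exactly one colour $c$ with $g_c(v)=\tau$.

We colour $K$ as follows.
\begin{itemize}
\item For $i\neq h$, the vertices of $V_i$ and the edges of $M_i$ which lie in $K-Z$ receive
colour $i$. This is unambiguous by (a).
\item Every other edge of $K-Z$ receives its colour in $H$.
\item An edge $vx$ with $v\in Z$ and $x\in W$ receives the colour $c$ for which $g_c(v)=x$.
\item A vertex $v\in Z$ receives the colour $c$ for which $g_c(v)=*$.
\end{itemize}

The vertices of $Z$ receive free colours, and each other part has its own reserved colour, so
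adjacent vertices have different colours. At a vertex $v\in Z$, each colour $c$ is used at most
once on $v$ and its edges, as its use is determined by $g_c(v)$.

Finally, consider a vertex $x\in V_j$ with $j\neq h$. Each function $g_c$ takes the value $x$ at
most once. A reserved colour $i$ appears on one edge at $x$ if $M_i$ covers $x$, and on none
otherwise. In particular, the colour $j$ of $x$ appears on no edge at $x$. A free colour appears
on at most one edge of $K-Z$ at $x$, and it appears on an edge from $x$ to $Z$ only if it is
missing at $x$ in $H$. So we have a total colouring of $K$ with $\Delta(K)+1$ colours. \qed

\end{document}
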